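\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Second Robin eigenvalue]{The Szeg\H o--Weinberger inequality for the Robin Laplacian at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ball is the unique maximizer of the second Robin eigenvalue at fixed volume once the Robin parameter is below a negative threshold that depends only on the dimension and the volume. The competitors are all simply connected Lipschitz domains in the plane, and all convex domains in any dimension. No bound on the curvature or on the Lipschitz constant is assumed. The statement is false for domains with holes and, in the plane, for every higher eigenvalue.
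\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and let $\gamma<0$. The Robin Laplacian is the self-adjoint operator in $L^2(\Omega)$ given by the form
\[
H^1(\Omega)\ni u\mapsto\int_\Omega|\nabla u|^2\,dx+\gamma\int_{\partial\Omega}|u|^2\,ds .
\]
We write $\lambda_1(\Omega,\gamma)<\lambda_2(\Omega,\gamma)\le\cdots$ for its eigenvalues. Let $B$ be a ball with $|B|=|\Omega|$ and let $R$ be its radius.

If $\Omega$ is smooth and $j$ is fixed, then by \cite{Pa,EMP,PP}
\begin{equation}\label{eq:as}
\lambda_j(\Omega,\gamma)=-\gamma^2+\kappa_{\max}\gamma+o(\gamma)\qquad(\gamma\to-\infty),
\end{equation}
where $\kappa_{\max}$ is the maximum of the sum of the principal curvatures. For planar domains whose curvature has a unique and non-degenerate maximum, Helffer and Kachmar \cite{HK} obtained a complete expansion. It shows that the curvature acts as a potential well, with gaps of order $|\gamma|^{1/2}$ between the levels.

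The ball has the smallest $\kappa_{\max}$ among simply connected planar domains of given area \cite{PI}, and among star-shaped domains of given volume \cite{PP}. So the ball beats each fixed smooth competitor in these classes when $-\gamma$ is large. This does not identify the maximizer for any value of $\gamma$. The remainder in \eqref{eq:as} is not uniform in $\Omega$, the gain in $\kappa_{\max}$ disappears near the ball, and \eqref{eq:as} fails in the presence of corners.

Our aim is to solve the maximization problem for $\lambda_2$ at strong coupling in the following class:
\[
\text{Assumption (A)}\qquad
\begin{cases}
d=2\text{ and }\Omega\text{ is simply connected, or}\\
d\ge3\text{ and }\Omega\text{ is convex.}
\end{cases}
\]

\begin{thm}\label{thm:main}
For every $d\ge2$ there is $\gamma_d<0$ such that, for every bounded Lipschitz domain $\Omega\subset\R^d$ satisfying {\rm(A)} and every $\gamma\le\gamma_d/R$,
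\begin{equation}\label{eq:main}
\lambda_2(\Omega,\gamma)\le\lambda_2(B,\gamma).
\end{equation}
Equality holds only if $\Omega$ is a ball.
\end{thm}

For $\gamma=0$, \eqref{eq:main} is the inequality of Szeg\H o \cite{Sz} and Weinberger \cite{We}. Its extension to a range of negative $\gamma$ was suggested by the computations in \cite{AFK} and posed in \cite[Open Problem 4.41]{BFK}. The closest earlier result is that of Freitas and Laugesen \cite{FL}, who proved \eqref{eq:main} for all Lipschitz domains when $-\frac{d+1}{d}\le\gamma R\le0$; see \cite{CSZ} for stability. Laugesen \cite{La} showed that the cube is optimal among boxes for all $\gamma\le0$, and an exterior problem is treated in \cite{KL}. For $\lambda_1$, the same question under (A) is the present form of Bareket's conjecture; see \cite{FK,GKP,Kr}. We know of no earlier proof of \eqref{eq:main} at strong coupling that is uniform in the domain.

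\begin{rem}
The theorem fails without a geometric assumption, because spherical shells have a smaller $\kappa_{\max}$ than $B$. In the plane it also fails for every $\lambda_j$ with $j\ge3$, even among convex domains. Indeed, let $\Lambda$ be the symmetric lens of area $\pi$ with two corners of opening $2\pi/3$. Its sides have curvature $\kappa$ with $\kappa^2=\frac23-\frac{\sqrt3}{2\pi}<1$. By \cite{KOP}, such corners are non-resonant and carry one eigenvalue each, and $\lambda_j(\Lambda,\gamma)=-\gamma^2+\kappa\gamma+\mathcal O(1)$ for $j\ge3$. This exceeds $\lambda_j(B,\gamma)$ for large $-\gamma$.
\end{rem}

The main difficulty is that a single corner or spike can capture the ground state without producing a second low eigenvalue. The second state must then be found on the rest of the boundary, about which nothing is assumed.

We expect \eqref{eq:main} to hold under (A) for all $\gamma<0$, but we do not prove this. The bounded range $\gamma_d<\gamma R<-\frac{d+1}d$ is not covered, and we do not compute $\gamma_d$.

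\section{Transformation into a problem on a quadratic form}

By scaling we take $R=1$. Put $n=d-1$ and write $x=r\theta$ with $\theta$ in the unit sphere $\Sp$. For $\gamma<-1$ we have $\lambda_2(B,\gamma)=-k^2$, where $k\to\infty$ as $\gamma\to-\infty$. The eigenfunctions are the components of $g(r)\theta$, with
\[
g(r)=r^{1-d/2}\,\frac{I_{d/2}(kr)}{I_{d/2}(k)},\qquad g''+\frac nr g'=\Big(k^2+\frac n{r^2}\Big)g
\]
(see \cite[Section 5]{FL}). Set
\[
W=\frac{g'}g,\qquad \sigma=W(1)=-\gamma,\qquad b(r)=g(r)^{-2}\int_0^rg(s)^2s^{n-2}\,ds .
\]
The expansion of $I_{d/2}$ at infinity, which can be differentiated, gives uniformly for $\frac12\le r\le2$
\begin{equation}\label{eq:W}
\begin{gathered}
W=k-\frac n{2r}+\mathcal O(k^{-1}),\qquad W'=\frac n{2r^2}+\mathcal O(k^{-1}),\qquad W''=\mathcal O(1),\\
b=\frac{r^{n-2}}{2k}+\mathcal O(k^{-2}),\qquad b'=r^{n-2}-2Wb=\mathcal O(k^{-1}).
\end{gathered}
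\end{equation}
For scalar or vector-valued $u$ on a domain $O$, define
\[
q_O(u)=\int_O\big(|\nabla u|^2+k^2|u|^2\big)\,dx-\sigma\int_{\partial O}|u|^2\,ds,\qquad q=q_\Omega .
\]
Theorem~\ref{thm:main} is equivalent to the following statement.

\begin{thm}\label{thm:k}
There is $k_d$ with the following property. If $k\ge k_d$, $\Omega$ satisfies {\rm(A)}, $|\Omega|=|B|$ and
\begin{equation}\tag{H}
\lambda_2(\Omega,-\sigma)\ge-k^2,
\end{equation}
then $\Omega$ is a ball.
\end{thm}

We use (H) only through the next lemma. Its last part is Weinberger's centre of mass argument.

\begin{lem}\label{lem:H}
Assume {\rm(H)}, and let $U\ge0$ be a non-zero Lipschitz function on $\Omega$.
\begin{enumerate}
\item There are no $u,v\in H^1(\Omega)$ with $uv=0$, $q(u)<0$ and $q(v)<0$.
\item If $U\theta\in H^1$, there is $\xi\in\R^d$, $|\xi|\le1$, with $q(U(\theta-\xi))\ge0$.
\item Let $d\ge3$, and let $G(r)=1$ or $G(r)=re^{dr}$. There is $y$ in the convex hull of $\overline\Omega$ with $q\big(U\,G(|x-y|)\frac{x-y}{|x-y|}\big)\ge0$.
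\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the min-max principle. If $u_1>0$ is the ground state, then $q\ge0$ on functions whose components are orthogonal to $u_1$. For (2), take $\xi=\int\theta\,Uu_1\big/\int Uu_1$. For (3), let $y$ minimize $\int_\Omega Uu_1\int_0^{|x-y|}G$.
\end{proof}

The proof of Theorem~\ref{thm:k} has three parts. Section~\ref{sec:near} treats convex domains within distance $\mathcal O(k^{-9/10})$ of the ball. Sections~\ref{sec:loc} and \ref{sec:hull} reduce a simply connected planar domain to that case, by removing one small region and taking the convex hull of the rest. Section~\ref{sec:high} makes the reduction for convex domains when $d\ge3$.

From now on $k$ is large. The constants $c,C>0$ may change from line to line. These constants, the symbols $\mathcal O$ and $o$, and the meaning of ``large'' do not depend on $\Omega$. For functions on $\Sp$, the operators $\nabla$ and $\Delta$ are the spherical ones and $\|\cdot\|$ is the $L^2$ norm. We fix
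\[
\eta=k^{-9/10}.
\]

\section{Trial states in nearly spherical domains}\label{sec:near}

Let $K=\{r<1+\delta(\theta)\}$ be convex with $|\delta|\le C\eta$. Every supporting plane is at distance at least $1-\|\delta\|_\infty$ from the origin, so
\begin{equation}\label{eq:slope}
\|\nabla\delta\|_\infty\le C\|\delta\|_\infty^{1/2}.
\end{equation}
Define
\begin{equation}\label{eq:U}
U(r\theta)=\frac{g(r)}{g(1+\delta(\theta))}\,e^{p\delta(\theta)},\qquad p=k^{1/5}.
\end{equation}
The factor $e^{p\delta}$ moves mass towards the protruding parts of the boundary. We expand in $\delta$ in the manner of Fuglede \cite{Fu}, as was done for the first eigenvalue in \cite{FNT}.

For a scalar or vector-valued function $\chi$ on $\Sp$ we write $\omega=|\chi|^2$. When $\chi=\theta-\xi$,
\begin{equation}\label{eq:chi}
\begin{gathered}
\omega=1+|\xi|^2-2\xi\cdot\theta,\qquad(\Delta+n)\omega=n(1+|\xi|^2),\\
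|\nabla\chi|^2-n\omega=-n|\xi|^2+2n\,\xi\cdot\theta .
\end{gathered}
\end{equation}

\begin{pro}\label{pro:near}
\begin{enumerate}
\item If $\chi$ is Lipschitz, $\omega\in C^{1,1}$ and $|\chi|+|\nabla\chi|\le C$, then
\[
q_K(U\chi)\le\frac1{2k}\int_\Sp(|\nabla\chi|^2-n\omega)+\frac12\int_\Sp\delta\,(\Delta+n)\omega+o(k^{-1}).
\]
\item Suppose that the centroid of $K$ is $0$ and that $P=|K|-|B|\ge0$. Then, for $|\xi|\le1$,
\[
q_K(U(\theta-\xi))\le2nP-c|\xi|^2/k,
\]
and the inequality is strict unless $K$ is the unit ball.
\end{enumerate}
\end{pro}

\begin{proof}
Integrate in $r$ and use the equation for $g$. With $r$, $b$ and $W$ evaluated at $1+\delta$,
\begin{equation}\label{eq:exact}
\begin{split}
q_K(U\chi)=\int_\Sp e^{2p\delta}\Big\{&b\,(|\nabla\chi|^2-n\omega)-b\,(W-p)\nabla\delta\cdot\nabla\omega\\
&+r^n(W-\sigma)\,\omega+T\omega\Big\},
\end{split}
\end{equation}
where
\[
T=b\,(W-p)^2|\nabla\delta|^2-\sigma r^{n-1}\big(\sqrt{r^2+|\nabla\delta|^2}-r\big).
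\]
By \eqref{eq:W} and \eqref{eq:slope}, the two terms of $T$ are $(\frac k2-p+\mathcal O(k\eta))|\nabla\delta|^2$ and $(\frac k2+\mathcal O(k\eta))|\nabla\delta|^2$. Since $k\eta=o(p)$ and $p\eta=o(1)$, we obtain
\begin{align*}
e^{2p\delta}T&=-(1+o(1))\,p|\nabla\delta|^2,\\
e^{2p\delta}b&=b(1)+\mathcal O(p|\delta|/k),\\
e^{2p\delta}b\,(W-p)&=b(1)(\sigma-p)+\mathcal O(p|\delta|)=\tfrac12+\mathcal O(p\eta),\\
e^{2p\delta}r^n(W-\sigma)&=W'(1)\,\delta+(n+o(1))\,p\delta^2 .
\end{align*}
To get (1), drop $T\le0$ and integrate $\nabla\delta\cdot\nabla\omega$ by parts. The largest error is $\mathcal O(p\eta^{3/2})=\mathcal O(k^{-23/20})$.

In (2), the volume and the centroid give
\[
\int\delta\le P,\qquad\int\delta=P+\mathcal O(\|\delta\|^2),\qquad\int\delta\,\theta=\mathcal O(\|\delta\|^2).
\]
On spherical harmonics of degree at least two we have $-\Delta\ge2d$. Hence
\[
\|\delta\|^2\le\frac{1+o(1)}{2d}\,\|\nabla\delta\|^2+CP^2,
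\]
and $pP^2=o(P)$ because $P=\mathcal O(\eta)$. By \eqref{eq:chi}, the four terms of \eqref{eq:exact} are at most, in order,
\begin{gather*}
-c|\xi|^2/k+Cp|\xi|\,\|\delta\|/k,\qquad C\|\delta\|^2+Cp|\xi|\,\|\delta\|\,\|\nabla\delta\|,\\
W'(1)(1+|\xi|^2)P+(n+C|\xi|+o(1))\,p\|\delta\|^2,\qquad-(1-C|\xi|-o(1))\,p\|\nabla\delta\|^2 .
\end{gather*}
Now $n/(2d)<\frac12$ and $p^2/k\to0$. So there is $\xi_0>0$ such that, for $|\xi|\le\xi_0$, the sum is at most $\frac32nP-c|\xi|^2/k-\frac p4\|\nabla\delta\|^2$. This proves (2) for these $\xi$. For $|\xi|\ge\xi_0$, part (1) gives the bound $nP-n|\Sp|\,|\xi|^2/(2k)+o(k^{-1})$, which suffices.
\end{proof}

\section{Localization in simply connected domains}\label{sec:loc}

In this section and the next, $d=2$, $\Omega$ is simply connected with area $\pi$, and (H) holds. The boundary $\partial\Omega$ is a rectifiable Jordan curve. Besides $\eta$ we use the lengths
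\[
h=\frac{3\log k}k,\qquad\ell=k^{-1/4},\qquad w=\frac{2\pi h}\eta .
\]
They satisfy $h\ll\eta\ll\sqrt\eta\ll\ell\ll w\ll1$, and both $wh$ and $\eta\ell$ are $o(k^{-1})$.

A \emph{crosscut} is a simple arc $\Sigma$ in $\Omega$ with two distinct endpoints on $\partial\Omega$. It divides $\Omega$ into two Jordan domains, which we call \emph{pieces}. A piece is bounded by $\Sigma$ and by an arc $I$ of $\partial\Omega$. We use two classical facts of plane topology (see \cite{Ne}).
\begin{itemize}
\item If a relatively closed set separates two points of a Jordan domain, then one of its components does.
\item Every component of the intersection of two Jordan domains whose boundaries share at least two points is a Jordan domain.
\end{itemize}

\subsection{Pieces that carry a bound state}

We call a piece $E$ \emph{binding} if $q(u)<0$ for some $u\in H^1(\Omega)$ vanishing outside $E$. By Lemma~\ref{lem:H}(1), two binding pieces cannot be disjoint.

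\begin{lem}\label{lem:test}
Let $E$ be a piece whose crosscut lies in $\{|x-z|\le a\}$. If $a_1=\max_{\overline E}|x-z|$ satisfies $a+h\le a_1\le1$, then $E$ is binding.
\end{lem}

\begin{proof}
Put $v=I_0(k|x-z|)$ and $v_0=I_0(ka)$. Let $u=(v-v_0)_+$ in $E$ and $u=0$ elsewhere. The field $Y=\nabla v/v$ satisfies $\dv Y+|Y|^2=k^2$. Since $\log I_0$ is convex, $|Y|\le\sigma_0:=kI_1(k)/I_0(k)$ on $\overline E$. Moreover $\sigma-\sigma_0=\frac1{2k}+\mathcal O(k^{-2})$. From $\sigma_0\int_{\partial\Omega}u^2\ge\int_\Omega\dv(u^2Y)$ we get
\[
q(u)\le\int_\Omega|\nabla u-uY|^2-(\sigma-\sigma_0)\int_{\partial\Omega}u^2\le\pi k^2v_0^2-\frac1{3k}\int_{\partial\Omega}u^2,
\]
because $\nabla u-uY=v_0Y$ where $u>0$.

The arc $I$ contains a subarc of length $1/k$ on which $|x-z|\ge a_1-1/k$. There the convexity of $\log I_0$ gives $v\ge v_0I_0(kh-1)\ge2k^{5/2}v_0$. Thus $\int_{\partial\Omega}u^2\ge k^4v_0^2$, and $q(u)<0$.
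\end{proof}

\subsection{The inradius}

The next result is a spectral form of the Pestov--Ionin theorem. The descent in its proof is modelled on the geometric arguments that produce two inscribed osculating circles; see \cite{PZ}.

\begin{pro}\label{pro:inradius}
The inradius $\rho$ of $\Omega$ is at least $1-h$.
\end{pro}

\begin{proof}
Let $t(z)=\dist(z,\partial\Omega)$. Suppose that $z\in\Omega$ has two distinct nearest boundary points $x_1,x_2$. We call each of the two pieces $E$ cut out by $[z,x_1]\cup[z,x_2]$ a \emph{fan}, and we call $\max_{\overline E}|x-z|-t(z)$ its \emph{height}. An interior point of a shortest segment to $\partial\Omega$ has only one nearest boundary point. It follows that a shortest segment starting in $E$ cannot meet the crosscut of $E$ inside $\Omega$, so it ends on the arc $I$.

\emph{Every fan of height at least $h$ contains a fan of height exactly $h$.} Among the fans of height at least $h$ contained in the given one, there is one of least area. Indeed, their arcs have length at least $2h$ and lie in a fixed proper subarc of $\partial\Omega$. Along a minimizing subsequence the endpoints therefore have distinct limits, and so the vertices converge to a point of $\Omega$. Heights and areas pass to the limit.

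Let $E$ be this minimal fan, with data $z,x_1,x_2,I$, and suppose that its height exceeds $h$. Let $x_0\in I$ be farthest from $z$. It divides $I$ into closed arcs $I_1\ni x_1$ and $I_2\ni x_2$. Consider the arc in $\overline E$ of a small circle about $z$. Each of its points has a nearest boundary point in $I_1$ or in $I_2$. These are closed conditions, and each holds at one end of the arc. So some point $z'$ of the arc has nearest points $x_1'\in I_1$ and $x_2'\in I_2$.

If the circle is small, then $|x_0-z'|-t(z')>h$. Hence $x_1'\ne x_2'$, and $z'\in E$. The fan with data $z',x_1',x_2'$ whose arc contains $x_0$ has height greater than $h$, lies in $E$, and misses a neighbourhood of $z$. This contradicts minimality and proves the claim.

Now suppose that $\rho<1-h$. Since $|\Omega|=\pi$, we have $\max_{\overline\Omega}|x-z|\ge1$ for every $z$. So of any two complementary fans, at least one has height greater than $h$. Fans exist, for instance at the centre of a largest inscribed disc. By the claim there is a fan of height $h$. Its complement has height greater than $h$, so it contains a second fan of height $h$. These two fans are disjoint, and both are binding by Lemma~\ref{lem:test}. This is impossible.
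\end{proof}

We place the origin so that $D=\{|x|<\rho\}\subset\Omega$. Then
\begin{equation}\label{eq:excess}
|\Omega\setminus D|\le2\pi h .
\end{equation}

\subsection{Removal of the exceptional region}

A \emph{cap} is a piece that is disjoint from $D$ and whose crosscut has diameter at most $w$.

\begin{lem}\label{lem:cap}
A cap $E$ with crosscut $\Sigma$ is binding in each of the following cases:
\begin{enumerate}
\item $\diam E\ge4(\diam\Sigma+h)$;
\item $\Sigma\subset\{|x|\le1+\eta\}$ and $\max_{\overline E}|x|\ge1+2\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $z\in\Sigma$ and $a=\diam\Sigma$. Lemma~\ref{lem:test} applies unless some $x_0\in E$ has $|x_0-z|>1$. In that case, by \eqref{eq:excess}, some circle about $z$ with radius in $(\frac14,\frac12)$ meets $E$ in length at most $8\pi h$. One of its arcs separates $x_0$ from $\Sigma$ and cuts off a cap $E'\subset E$ with $\diam E'\ge\frac12$. This cap again satisfies (1), and its boundary arc is shorter than that of $E$ by at least $\frac18$. After finitely many such steps Lemma~\ref{lem:test} applies.

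(2) By (1) we may assume that $\diam E\le8w$. Let $(1+\tau)e$, with $|e|=1$, be a point of $\overline E$ farthest from the origin. Then $2\eta\le\tau\le9w$. For $z=2\tau e$ and $x\in\overline E$ we have $|x-z|=|x|-2\tau+\mathcal O(\tau w^2)$. So Lemma~\ref{lem:test} applies with $a_1=1-\tau+o(\tau)$ and $a=1-\frac32\tau+o(\tau)$.
\end{proof}

We now define a subdomain $\Omega_0$. There are two cases.

\smallskip
\noindent\emph{Case 1: no cap is binding.} Put $\Omega_0=\Omega$ and $Z=\emptyset$.

\smallskip
\noindent\emph{Case 2: some cap is binding.} Choose a binding cap $E_*$ whose boundary arc has length within $w$ of the supremum over all binding caps. Let $\Sigma_*$ be its crosscut. Let $J\subset\Sp$ be the closed arc of length $20w$ centred at the direction of a point of $\Sigma_*$, and put
\[
Z=\{r\theta:\ r\ge\rho,\ \theta\in J\}.
\]
Let $\Omega_0$ be the component of $\Omega\setminus Z$ that contains $D$. It is a Jordan domain with rectifiable boundary. Since $\Sigma_*\subset Z$, we have $\Omega_0\cap E_*=\emptyset$.

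\smallskip
In both cases let $K$ be the convex hull of $\Omega_0$. We call the components of $K\setminus\overline{\Omega_0}$ \emph{pockets}. A pocket is a Jordan domain bounded by an arc of $\partial\Omega_0$ and by a segment of $\partial K$, its \emph{lid}.

\begin{pro}\label{pro:geom}
We have $D\subset K\subset\{|x|<1+2\eta\}$. For every pocket $\Pi$, the set $\Pi\setminus Z$ lies within distance $\ell$ of the lid of $\Pi$.
\end{pro}

\begin{proof}
We first show that \emph{the crosscut $\Sigma$ of a binding cap $E$ never meets $\Omega_0$}. Only Case 2 needs proof. If $\Sigma$ meets $\Omega_0$, it contains a point outside $D\cup Z$, so $\dist(\Sigma,\Sigma_*)\ge3w$. Thus $\Sigma$ lies outside $\overline{E_*}$, and either $E\cap E_*=\emptyset$ or $E\supset E_*$. The first option is excluded by (H). In the second, the arc of $E$ is longer than that of $E_*$ by at least $3w$, against the choice of $E_*$.

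By \eqref{eq:excess}, some circle about $0$ with radius in $(1,1+\eta)$ meets $\Omega$ in length at most $w$. Suppose that $x\in\Omega_0$ and $|x|\ge1+2\eta$. Then one arc of this circle separates $x$ from $0$ in $\Omega$. That arc meets $\Omega_0$, and it cuts off a cap that is binding by Lemma~\ref{lem:cap}(2). This contradiction proves the first assertion.

Next suppose that $x\in\Pi\setminus Z$ is at distance more than $\ell$ from the lid. Let $L$ be the radial segment from $x$ out to $\partial K$. It has length at most $3\eta$ and avoids $D\cup Z$. Follow a simple path in $\Pi$ from the midpoint of the lid until it meets $L$, and then follow $L$ to $\partial K$. This gives a crosscut of $K$ that separates the two ends of the lid. So it separates $0$ from a point $x'\in\Omega_0$ close to one of these ends.

The path in $\Pi$ avoids $\Omega_0$, so $L$ separates $0$ from $x'$ in $\Omega_0$, and hence so does one component $\Sigma$ of $L\cap\Omega_0$. Since $L\cap Z=\emptyset$, $\Sigma$ is a crosscut of $\Omega$, with $0$ and $x'$ on opposite sides. The piece containing $x'$ is a cap of diameter at least $\ell/2$. It is binding by Lemma~\ref{lem:cap}(1), which is again a contradiction.
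\end{proof}

\section{Comparison with the convex hull}\label{sec:hull}

\subsection{The gain from the pockets}

By Proposition~\ref{pro:geom}, Section~\ref{sec:near} applies to $K$. It still applies if the centre of the polar coordinates is moved by $\mathcal O(\eta)$. Passing to $K$ adds area, which costs a term $\mathcal O(P)$ in Proposition~\ref{pro:near}. The next lemma shows that the pockets repay this cost.

Let $\chi$ be Lipschitz on $\Sp$. We call a pocket \emph{regular} if $|\chi(x/|x|)|\ge\ell/10$ for all $x$ within distance $\ell$ of its lid.

\begin{lem}\label{lem:pocket}
With $U$ as in \eqref{eq:U},
\[
q_{\Omega_0}(U\chi)\le q_K(U\chi)-3\sum_{\Pi\ \mathrm{regular}}|\Pi\setminus Z| .
\]
\end{lem}

\begin{proof}
Put $u=U\chi$. Then $q_K(u)-q_{\Omega_0}(u)$ is the sum over all pockets of
\[
\mathcal G(\Pi)=\int_\Pi(|\nabla u|^2+k^2|u|^2)+\sigma\int_\Gamma|u|^2-\sigma\int_{\rm lid}|u|^2,
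\]
where $\Gamma$ is the arc of $\partial\Omega_0$ bounding $\Pi$. Let $\nu_0$ be the outer normal of $K$ on the lid, and let $\nu$ be the outer normal of $\Omega_0$. Apply Green's formula to $|u|^2\nu_0$ in $\Pi$ and complete the square. This gives
\begin{equation}\label{eq:gain}
\mathcal G(\Pi)\ge(k^2-\sigma^2)\int_\Pi|u|^2+\sigma\int_\Gamma|u|^2(1-\nu\cdot\nu_0).
\end{equation}
Since $k^2-\sigma^2=k+\mathcal O(1)$, every $\mathcal G(\Pi)$ is non-negative.

Let $\Pi$ be regular. Let $N$ be the set of points of $\overline K$ within distance $1/k$ of the line containing the lid. That line avoids $D$, so $\diam N\le C\sqrt\eta$. On $N$ we have $1+\delta-r\le2/k$. Hence $U\ge c$ and $|u|\ge c\ell$ there.

If $\Pi\subset N$, the first term of \eqref{eq:gain} is at least $ck\ell^2|\Pi|\ge3|\Pi|$.

Otherwise $\Gamma$ has a subarc in $N$ that goes from the lid to depth $1/k$. Its displacement parallel to the lid is some $a\le C\sqrt\eta$. The integral of $1-\nu\cdot\nu_0$ over it is at least $\sqrt{a^2+k^{-2}}-a\ge c/(k^2\sqrt\eta)$. Therefore
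\[
\mathcal G(\Pi)\ge\frac{c\ell^2}{k\sqrt\eta}=ck^{-21/20}.
\]
On the other hand, $|\Pi\setminus Z|\le C\eta\ell=Ck^{-23/20}$ by Proposition~\ref{pro:geom}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:k} in the plane}

Put $P=\sum_\Pi|\Pi\setminus Z|$.

\smallskip
\noindent\emph{Case 1.} Here $P=|K|-\pi$. Move the origin to the centroid of $K$, a shift of size $\mathcal O(\eta)$. By Lemma~\ref{lem:H}(2), there is $\xi$ such that $\chi=\theta-\xi$ satisfies $q(U\chi)\ge0$.

Suppose that $|\xi|>\frac12$. By Proposition~\ref{pro:geom}, the pockets that are not regular lie within distance $C\ell$ of the ray through $\xi$. Their total area is $\mathcal O(\eta\ell)=o(k^{-1})$. Proposition~\ref{pro:near}(2) and Lemma~\ref{lem:pocket} then give
\[
q(U\chi)\le2P-c/k-3P+o(k^{-1})<0,
\]
a contradiction.

So $|\xi|\le\frac12$, and all pockets are regular. The same two results give $0\le q(U\chi)\le-P$, where the last inequality is strict unless $K$ is the unit disc. Hence $K$ is the unit disc and there are no pockets, that is, $\Omega=K$.

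\smallskip
\noindent\emph{Case 2.} We show that this case does not occur. Parametrize $\Sp\setminus J$ by an angle $\vartheta\in(0,2\pi-20w)$. Let
\[
\chi=\sin\frac{\pi\vartheta}{2\pi-20w}\ \text{ on }\Sp\setminus J,\qquad\chi=0\ \text{ on }J .
\]
Then $\omega\in C^{1,1}$ and $\int(\chi'^2-\omega)=-\frac{3\pi}4+o(1)$. Also $\omega''+\omega$ equals $\frac12+\mathcal O(w)$ off $J$ and vanishes on $J$.

From $|K\setminus Z|=|\Omega_0|+P\le\pi+P$ and $\rho\ge1-h$ we get
\[
\int_{\Sp\setminus J}\delta\le P+20wh .
\]
Since $\delta\ge-h$, it follows that $\int_{\Sp\setminus J}|\delta|\le P+Ch$. Recall that $wh=o(k^{-1})$. Proposition~\ref{pro:near}(1) now yields
\[
q_K(U\chi)\le-\frac{3\pi}{8k}+P+o(k^{-1}).
\]
If $\Pi$ is not regular, then $\Pi\setminus Z$ lies within distance $C\ell$ of the two rays bounding $Z$. These sets have total area $o(k^{-1})$. So $q_{\Omega_0}(U\chi)<0$ by Lemma~\ref{lem:pocket}.

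The function $U\chi$ vanishes on $Z$, and $\Omega_0$ coincides with $\Omega$ near each point of $\partial\Omega_0\setminus Z$. Hence the extension $u$ of $U\chi|_{\Omega_0}$ by zero belongs to $H^1(\Omega)$, and $q(u)=q_{\Omega_0}(U\chi)<0$. But $u$ vanishes on the binding cap $E_*$. This contradicts Lemma~\ref{lem:H}(1).\qed

\section{Convex domains in higher dimensions}\label{sec:high}

Now let $d\ge3$, and let $\Omega$ be convex with $|\Omega|=|B|$, satisfying (H). Let $\rho$ be its inradius.

\subsection{An estimate on parallel surfaces}

Trial states depending on the distance to the boundary were used for $\lambda_1$ in \cite{FK,BFNT}. We need a weighted version. Put
\[
t=\dist(\cdot,\partial\Omega),\qquad\nu=-\nabla t,\qquad\varrho=1-t .
\]
The sets $\Omega_t$ of points at distance more than $t$ from $\partial\Omega$ are convex, and we write $\Gamma_t=\partial\Omega_t$. For a vector field $X$, let $\dv_\Gamma X=\dv X-\nu\cdot DX\,\nu$. Fix a cut-off $\zeta\ge0$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$, and set $F=\zeta(t)g(\varrho)$. By \eqref{eq:W}, $g(\varrho)^2$ is comparable to $e^{-2kt}$ for $t\le\frac12$.

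\begin{lem}\label{lem:par}
Let $\psi$ (scalar or vector-valued) and $X$ be Lipschitz on $\{t\le\frac12\}$. Put $\varphi=|\psi|^2$ and assume that $X\cdot\nu\le\varphi$ almost everywhere. Then
\[
q(F\psi)\le\int_0^{1/4}g(\varrho)^2\big(A_t+W(\varrho)B_t\big)\,dt+\mathcal O(e^{-k/4}),
\]
where
\[
A_t=\int_{\Gamma_t}\Big(|\nabla\psi|^2-\frac{n\varphi}{\varrho^2}\Big),\qquad
B_t=\int_{\Gamma_t}\Big(\frac{n\varphi}\varrho-\dv_\Gamma X\Big).
\]
The remainder is controlled by the $W^{1,\infty}$ norms of $\psi$ and $X$, and is absent if $\rho\le\frac14$.
\end{lem}

\begin{proof}
Replace $\psi$ by $\zeta\psi$ and $X$ by $\zeta^2X$. The levels $t>\frac14$ will contribute the stated remainder. Since $t$ is concave, $\mu=\dv\nu$ is a non-negative measure. Write $f=gg'(\varrho)$. Testing $\mu$ with $\min(t/\varepsilon,1)f\varphi$ and letting $\varepsilon\to0$ gives
\[
\sigma\int_{\partial\Omega}\varphi=\int_\Omega\partial_\nu(f\varphi)\,dx+\int_\Omega f\varphi\,d\mu .
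\]
With the equation for $g$, this becomes
\[
q(g(\varrho)\psi)=\int_\Omega g^2\Big(|\nabla\psi|^2-\frac{n\varphi}{\varrho^2}+\frac{nW\varphi}\varrho\Big)dx-\int_\Omega f\varphi\,d\mu .
\]
By the coarea formula, it remains to show that $\int f\varphi\,d\mu\ge\int f\dv_\Gamma X\,dx$. By monotone approximation we may take for $f$ a non-negative Lipschitz function of $t$ that vanishes near $t=0$.

Put $Y=fX$, so that $\dv_\Gamma Y=f\dv_\Gamma X$. For a mollification $v$ of $-t$, integration by parts gives
\[
\int(Y\cdot\nabla v)\,\Delta v=\int\Big(\tfrac12|\nabla v|^2\dv Y-\nabla v\cdot DY\,\nabla v\Big).
\]
Let the mollification parameter tend to $0$. The right side tends to $\int\dv_\Gamma Y$, because $|\nu|=1$ and $\int\dv Y=0$. On the left, $\Delta v\ge0$ and $Y\cdot\nabla v\le f\varphi+o(1)$ uniformly. So the limit is at most $\int f\varphi\,d\mu$.
\end{proof}

\subsection{Convergence to the ball}

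\begin{lem}\label{lem:thin}
We have $\rho\ge c$, and hence $\diam\Omega\le C$.
\end{lem}

\begin{proof}
Suppose that $\rho$ is small, so that $\diam\Omega$ is large. By Lemma~\ref{lem:H}(3), we can place the origin in $\overline\Omega$ so that $q(F\psi)\ge0$ for $\psi=xe^{dr}$. Take $X=\varphi\theta$, and put $\Phi=(1+r^2)e^{2dr}$ and $\cos\beta=\theta\cdot\nu$. Then
\[
|\nabla\psi|^2+|\dv X|\le C\Phi,\qquad\dv_\Gamma X\ge2d\,\varphi\sin^2\beta .
\]
For $t<t'$, the nearest point projection onto $\overline{\Omega_{t'}}$ is $1$-Lipschitz. Each point of $\Gamma_{t'}$ is the image of a point of $\Gamma_t$ at distance $t'-t$. Hence
\begin{equation}\label{eq:mono}
\int_{\Gamma_{t'}}\Phi\le C\int_{\Gamma_t}\Phi .
\end{equation}
It follows that $\int_{\Gamma_t}\varphi\cos\beta=\int_{\Omega_t}\dv X\le C\rho\int_{\Gamma_t}\Phi$. Since $0\in\overline\Omega$, we have $x\cdot\nu\ge-t$, and so $\cos^2\beta\le\cos\beta+2t/r$. Therefore
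\[
A_t\le C\int_{\Gamma_t}\Phi,\qquad B_t\le-2\int_{\Gamma_t}\varphi+C\rho\int_{\Gamma_t}\Phi .
\]

Let $t\le\rho/2$. Then $\Omega_t$ contains a copy of $\frac12\Omega$, and so a point $x_0$ with $|x_0|\ge10$. Put $L=\Omega_t\cap\{r<1\}$ and $H=\{x\cdot x_0>2|x_0|\}$. We have $\frac12(L+x_0)\subset\Omega_t\cap H$. The surface area of convex sets is monotone, so
\[
|\Gamma_t\cap\{r<1\}|\le|\partial L|\le2^n|\partial(\Omega_t\cap H)|\le2^{n+1}|\Gamma_t\cap H| .
\]
Thus $\int_{\Gamma_t}\varphi\ge c\int_{\Gamma_t}\Phi$, and $A_t+WB_t\le-ck\int_{\Gamma_t}\Phi$.

For $t>\rho/2$, \eqref{eq:mono} gives $A_t+WB_t\le C(1+k\rho)\int_{\Gamma_{t-\rho/2}}\Phi$. As $g(\varrho)$ decreases with $t$, Lemma~\ref{lem:par} yields $q(F\psi)<0$ for small $\rho$ and large $k$. This is a contradiction.
\end{proof}

The next lemma is where $d\ge3$ is used. Put $\varepsilon_k=k^{-1}\log k$.

\begin{lem}\label{lem:pole}
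For every positive Lipschitz function $\psi$, we have $q(F\psi)\ge-C\varepsilon_k\|\psi\|_\infty^2$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:H}(3) with $G=1$ gives $y\in\overline\Omega$ such that
\[
q(F\psi)\ge-n\int_\Omega F^2\psi^2|x-y|^{-2}\,dx .
\]
A convex surface has area at most $Ca^n$ in a ball of radius $a$, and $\dist(y,\Gamma_t)\ge|t-t(y)|$. Since $n\ge2$,
\[
\int_{\Gamma_t}|x-y|^{-2}\le C\big(1+\big|\log|t-t(y)|\big|\big).
\]
Now integrate against $e^{-2kt}\,dt$.
\end{proof}

From now on the origin is the centroid of $\Omega$, and $\Omega=\{r<1+\delta(\theta)\}$.

\begin{lem}\label{lem:conv}
As $k\to\infty$, $\|\delta\|_\infty\to0$ uniformly in $\Omega$.
\end{lem}

\begin{proof}
This is a weak form of the argument with Minkowski's formula in \cite{PP}. Take any sequence of domains satisfying (H) with $k\to\infty$. By Lemma~\ref{lem:thin} and Blaschke's theorem, a subsequence converges to a convex body $K$ with $|K|=|B|$ and centroid $0$. We must show that $K$ is a ball.

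For $x\in\partial K$, let $H(x)$ be the maximum of $x\cdot e$ over the outer unit normals $e$ at $x$. This function is upper semicontinuous, and $\int_{\partial K}H=d|K|$. Given $\varepsilon>0$, choose a smooth positive $\varphi$ on $\R^d$ with $\varphi>H$ on $\partial K$ and $\int_{\partial K}\varphi\le d|K|+\varepsilon$.

Limits of supporting planes are supporting planes. So there is $t_0>0$ such that $x\cdot\nu\le\varphi$ on $\{t\le t_0\}$ for all late terms of the sequence. Apply Lemmas~\ref{lem:par} and \ref{lem:pole} with $\psi=\sqrt\varphi$ and $X=(1-t/t_0)_+\,x$, noting that $\dv_\Gamma x=n$. The measure $g^2W\,dt$ tends to half the unit mass at $t=0$, and the surface measures of converging convex bodies converge weakly. In the limit,
\[
0\le\frac n2\Big(\int_{\partial K}\varphi-|\partial K|\Big).
\]
Hence $|\partial K|\le d|K|=|\partial B|$. By the isoperimetric theorem, $K$ is a ball.
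\end{proof}

\subsection{Expansion on the parallel surfaces}

Put $\tau=\|\delta\|_\infty^{1/2}=o(1)$. For $t\le\frac12$ write $\Gamma_t=\{r=\varrho+\delta_t(\theta)\}$. Then $-\tau^2\le\delta_t\le\delta$, and $|\nabla\delta_t|\le C\tau$ as in \eqref{eq:slope}. Define
\[
D_t=\int_\Sp(\delta-\delta_t)\ge0,\qquad E_t=D_t+\|\delta_t\|_{H^1}^2,\qquad e_t=\|\delta_t\|\,\|\delta_t\|_{H^1}+\tau E_t .
\]
We have
\begin{equation}\label{eq:L2}
\|\delta\|^2\le2\|\delta_t\|^2+4\tau^2D_t\le Ce_t\le CE_t .
\end{equation}
The volume and the centroid give $|\int\delta|+|\int\delta\,\theta|\le C\|\delta\|^2$. Consequently
\begin{equation}\label{eq:mom}
\begin{gathered}
\int\delta_t=-D_t+\mathcal O(\|\delta\|^2),\qquad\Big|\int\delta_t\,\theta\Big|\le D_t+C\|\delta\|^2,\\
\|\delta_t\|^2\le\frac1{2d}\|\nabla\delta_t\|^2+C\tau E_t .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:exp}
There are constants $m\ge1$ and $\xi_1>0$ with the following properties. Let $\chi$ be bounded in $C^2(\Sp)$, and take $\psi=e^{m(r-\varrho)}\chi(\theta)$ and $X=\varphi\theta$ in Lemma~\ref{lem:par}.
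\begin{enumerate}
\item We have $A_t=\mathcal O(1)$ and $B_t=\varrho^{n-2}\int\delta\,(\Delta+n)\omega+\mathcal O(E_t)$.
\item If $\chi=\theta-\xi$ with $|\xi|\le1$, then $A_t\le-c|\xi|^2+CE_t$ and $B_t\le Ce_t$.
\item If $\chi=1$, or if $\chi=\theta-\xi$ with $|\xi|\le\xi_1$, then $B_t\le-cE_t$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\Gamma_t$ we have $r-\varrho=\delta_t$. With $\tan\beta=|\nabla\delta_t|/r$, the normal is $\nu=\cos\beta\,(\theta-\nabla\delta_t/r)$ and the area element is $r^n\,d\theta/\cos\beta$. Also $\dv_\Gamma\theta=(n-\sin^2\beta)/r$. Hence
\begin{align*}
A_t&=\int_\Sp\frac{e^{2m\delta_t}r^n}{\cos\beta}\Big\{\frac{|\nabla\chi|^2}{r^2}-\frac{n\omega}{\varrho^2}+\frac{m\cos\beta}{r^2}\nabla\delta_t\cdot\nabla\omega+2m^2\omega(1-\cos\beta)\Big\},\\
B_t&=\int_\Sp\frac{e^{2m\delta_t}r^n}{\cos\beta}\Big\{\frac{n\omega\delta_t}{r\varrho}-\Big(2m-\frac1r\Big)\omega\sin^2\beta-\frac{\cos^2\beta}{r^2}\nabla\delta_t\cdot\nabla\omega\Big\}.
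\end{align*}
Expanding the first formula gives
\[
A_t=\varrho^{n-2}\int(|\nabla\chi|^2-n\omega)+\int\delta_tf+\mathcal O_m(E_t),
\]
where $f$ is a linear combination of $|\nabla\chi|^2$, $\omega$ and $\Delta\omega$ with bounded coefficients. For $\chi=\theta-\xi$ the function $f$ is affine in $\theta$, so $\int\delta_tf=\mathcal O_m(E_t)$ by \eqref{eq:mom}. With \eqref{eq:chi}, this proves the assertions on $A_t$.

Expanding the second formula gives
\begin{multline*}
\varrho^{2-n}B_t=\int\delta_t(\Delta+n)\omega-\Big(2m-\frac1\varrho\Big)\int\omega|\nabla\delta_t|^2\\
+2m\int\big(n\omega\delta_t^2-\delta_t\nabla\delta_t\cdot\nabla\omega\big)
+\mathcal O\big(\|\delta_t\|\,\|\delta_t\|_{H^1}\big)+\mathcal O_m(\tau E_t),
\end{multline*}
where the first remainder does not depend on $m$. This proves (1). In (2) and (3), $(\Delta+n)\omega$ is a constant in $[n,2n]$. So the first integral is at most $-nD_t+C\|\delta\|^2$, and (2) follows from \eqref{eq:L2}.

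In (3) we have $|\omega-1|+|\nabla\omega|\le C\xi_1$. By \eqref{eq:L2} and \eqref{eq:mom},
\[
\varrho^{2-n}B_t\le-nD_t-\Big[2m\Big(1-\frac n{2d}-C\xi_1\Big)-C\Big]\|\nabla\delta_t\|^2+\mathcal O_m(\tau E_t),
\]
with $C$ independent of $m$. Choose $\xi_1$ small and then $m$ large, and use \eqref{eq:mom} once more.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:k} for $d\ge3$}

Write $\langle E\rangle=k\int_0^{1/4}g(\varrho)^2E_t\,dt$, and define $\langle e\rangle$ in the same way. The weight has total mass $\frac12+o(1)$.

\smallskip
\noindent\emph{Step 1: a first bound.} Lemmas~\ref{lem:par}, \ref{lem:pole} and \ref{lem:exp} with $\chi=1$ give
\[
\langle E\rangle\le C\varepsilon_k .
\]
By \eqref{eq:L2}, $\|\delta\|^2\le C\varepsilon_k$. Since $\delta$ is uniformly Lipschitz,
\begin{equation}\label{eq:sup}
\|\delta\|_\infty^{n+2}\le C\|\delta\|^2 .
\end{equation}
So $\tau$ is bounded by a negative power of $k$.

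\smallskip
\noindent\emph{Step 2: the low frequencies of $\delta$.} Apply the same three lemmas with $\chi=\sqrt{1\pm f}$, where $\|f\|_{C^2}\le\frac12$. We obtain
\[
\Big|\int\delta\,(\Delta+n)f\Big|\le C\varepsilon_k .
\]
The component of $\delta$ in the kernel of $\Delta+n$ is $\mathcal O(\|\delta\|^2)$, and $H^{d+2}(\Sp)\subset C^2(\Sp)$. Hence $\|\delta\|_{H^{-d}}\le C\varepsilon_k$, and so $\|\delta_t\|_{H^{-d}}\le C(\varepsilon_k+D_t)$. By interpolation, for $0<a<1$,
\[
\|\delta_t\|\le a\|\delta_t\|_{H^1}+Ca^{-d}(\varepsilon_k+D_t).
\]
As $\|\delta_t\|_{H^1}\le C\tau$, this gives $e_t\le(a+\tau)E_t+Ca^{-d}\tau(\varepsilon_k+E_t)$. With $a=(\log k)^{-2}$ we conclude that
\[
\langle e\rangle=o(k^{-1}).
\]

\smallskip
\noindent\emph{Step 3: conclusion.} By Lemma~\ref{lem:H}(2), there is $\xi$ such that $\psi=e^{m(r-\varrho)}(\theta-\xi)$ satisfies $q(F\psi)\ge0$. Lemma~\ref{lem:exp}(2) and the first two steps give $0\le-c|\xi|^2/k+o(k^{-1})$. Hence $|\xi|\le\xi_1$.

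Now parts (2) and (3) of Lemma~\ref{lem:exp} give $0\le-c\langle E\rangle+Ce^{-k/4}$. By \eqref{eq:L2} and \eqref{eq:sup}, $\|\delta\|_\infty$ is exponentially small, and in particular at most $\eta$.

So Proposition~\ref{pro:near}(2) applies to $K=\Omega$ with $P=0$. If $\Omega$ were not the unit ball, we would have $q(U(\theta-\xi))<0$ for all $|\xi|\le1$. This contradicts Lemma~\ref{lem:H}(2), and the proof of Theorem~\ref{thm:main} is complete.\qed

\end{document}
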